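\documentclass{article}
\usepackage{amsmath,amsfonts}
\def\ints{\mathbb Z}
\def\B{{\bf B}}
\def\F{{\bf F}}
\def\M{{\cal M}}
\def\pf{\noindent{\bf Proof:} \ }
\def\endpf{\hfill$\|$\bigskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}

\begin{document}
\title{AN ELEMENTARY PROOF THAT THE BIRMAN--MOODY PAIRING IS EFFECTIVE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Birman and Moody showed that faithfulness of certain homology representations of the braid groups forces an intersection pairing to detect whether two simple loops can be made disjoint. They deduced criteria for a closed braid to admit a reducing move or an exchange move. Their proof rests on pseudo-Anosov theory and the Tits alternative for mapping class groups. We give a short proof in which these are replaced by the normal form in a free product. One of the original hypotheses turns out to be unnecessary.
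\end{abstract}

\section{Introduction}

Our purpose is to simplify the proof of a theorem of Birman and Moody \cite{BM} which joins two subjects:
\begin{itemize}
\item the simplification of closed braids by reducing moves and exchange moves;
\item the relation between faithful representations of the braid group $\B_n$ and intersections of loops in a punctured disc.
\end{itemize}

Let $\B_{n-1}\subset\B_n$ be the subgroup generated by $\sigma_1,\dots,\sigma_{n-2}$, and let $P,Q$ stand for elements of it. A braid $P\sigma_{n-1}$ is {\it positively reducible}, and a braid $P\sigma_{n-1}^{-1}$ is {\it negatively reducible}. In either case a {\it reducing move} replaces it by $P$. A braid {\it admits an exchange move} if it is conjugate to some $P\sigma_{n-1}Q\sigma_{n-1}^{-1}$. By a theorem of Birman and Menasco \cite{BiMe}, these moves and conjugation suffice to trivialize any closed braid which represents the unknot. One therefore wants to know when a conjugacy class admits them.

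The second subject begins with Moody's work on the Burau representation \cite{Moo}, continued by Long and Paton \cite{LP} and Bigelow \cite{Big1}. There, two arcs which cross essentially but have zero twisted intersection number give two braids which do not commute, although their matrices do. Birman, Long and Moody \cite{BLM} announced an extension to the representations $\tau^+$ recalled below, and Long \cite{Lo} proved a version for cap products (for both we rely on the account in \cite[\S7]{BM}). The statement for two based loops is Theorem 1 of \cite{BM}. Bigelow's Key Lemma \cite{Big} is a related result for the Lawrence--Krammer representation, proved by examining its monomials, and so does not cover a general $\tau$. For the opposite implication, from an effective pairing to a faithful representation, see also \cite{DM}.

We prove Theorem 1 of \cite{BM} and then its consequences, Theorems 2 and 3 and Corollary 1, keeping that numbering. The difficulty lies in Theorem \ref{thm:main}(f). The proof in \cite{BM} shows that a family of double commutators is trivial, invokes McCarthy's Tits alternative \cite{Mc}, and finishes with properties of pseudo-Anosov elements chosen in the kernel of $\tau$. We keep from it the idea of adding strands and placing an element $\omega$ of that kernel on them. The new step is to prove first that {\it a simple loop is determined by its homology class} (Lemma \ref{lem:rigid}). A vanishing pairing then says that $\omega$ fixes a certain word in a free group, and the conclusion can be read from that word. Any non-trivial braid in the kernel will serve. To construct the pairing we use the homotopy intersection form of Papakyriakopoulos \cite{Pa} and Turaev \cite{Tu}, which makes its braid invariance automatic.

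Section \ref{sec:reps} fixes notation and recalls the representations. Section \ref{sec:pairing} contains the main proof. Sections \ref{sec:reduce}, \ref{sec:exchange} and \ref{sec:entries} treat reducing moves, exchange moves and zero matrix entries. Section \ref{sec:comments} comments on the hypotheses.

\section{Representations of $\B_n$}
\label{sec:reps}

\subsection{Braids and loops}

Let $D_n$ be a closed disc with punctures $q_1,\dots,q_n$, placed from left to right on a horizontal line. Choose basepoints $x,y$ at the bottom of the boundary, with $y$ just to the left of $x$. The short boundary segment between them identifies the two fundamental groups with one free group $\F_n$. Paths are composed from right to left.

The loop $x_i$ rises from $x$ to $q_i$, circles it anticlockwise and returns. The loop $y_i$ leaves $y$, passes to the left of and then above $q_1,\dots,q_{i-1}$, descends to $q_i$, circles it clockwise and returns the same way. Each family is a basis of $\F_n$, and
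$$y_i=p_{i-1}p_i^{-1},\qquad\hbox{where } p_i=x_1\cdots x_i,\quad p_0=1.$$

The group $\B_n$ is the mapping class group of $D_n$ relative to the boundary. By Artin's theorem (see \cite{Bi}) it acts faithfully on $\F_n$, with
$$\sigma_i(x_i)=x_{i+1},\qquad \sigma_i(x_{i+1})=x_{i+1}^{-1}x_ix_{i+1},\qquad \sigma_i(x_j)=x_j\ \ (j\ne i,i+1).$$
Put $\B_{1,n}=\F_n\rtimes\B_n$, so that $\beta g\beta^{-1}=\beta(g)$. Adding strands on the right gives inclusions $\B_{1,n}\subset\B_{1,m}$ for $n\le m$.

A {\it simple loop} at $x$ (resp.\ $y$) is an embedded anticlockwise (resp.\ clockwise) loop which encloses exactly one puncture. An element of $\F_n$ is {\it simple} if a simple loop at $x$ represents it. We use two standard facts, both obtained by cutting the disc along such a loop (see \cite[\S\S1.2, 1.3, 9.1]{FM}). The second is not needed for Theorem \ref{thm:main}.
\begin{itemize}
\item $\B_n$ is transitive on the homotopy classes of simple loops at either basepoint. Thus the simple elements form the orbit of $x_1$. As $y_1=x_1^{-1}$, their inverses are the elements represented by simple loops at $y$.
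\item The stabilizer of $x_n$ in $\B_n$ is $\B_{n-1}$.
\end{itemize}

\subsection{The augmented representation}

Let $\tau$ be a homomorphism from $\B_{1,n}$ to the units of a ring $\M$, extended linearly to the group ring. We omit $\tau$ when a group element is used as a scalar. If $I$ is the augmentation ideal of $\ints\F_n$, the two homology modules of \cite{BM} are
\begin{align*}
H_x&=H_1(D_n,x,\M_{\rm left})=I\otimes_{\ints\F_n}\M,\\
H_y&=H_1(D_n,y,\M_{\rm right})=\M\otimes_{\ints\F_n}I.
\end{align*}
The classes of $g\in\F_n$ are $[g]=[g]_x=(g-1)\otimes1$ and $[g]_y=1\otimes(g-1)$. The class of a simple loop is called {\it simple}. The right $\M$-module $H_x$ is free on the $e_i=[x_i]$, the left $\M$-module $H_y$ is free on the $f_i=[y_i]_y$, and
\begin{equation}\label{eq:leibniz}
[gh]=[g]h+[h],\qquad [gh]_y=[g]_y+g[h]_y.
\end{equation}
The map $\iota\otimes r\mapsto\tau(\iota)r$ sends $[g]$ to $\tau(g)-1$, so $[g]$ determines $\tau(g)$. Hence $[g]$ and $[h]$ determine $[gh]$ and $[g^{-1}]$. For any word $W$ we conclude that
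\begin{equation}\label{eq:subst}
[g_i]=[h_i]\hbox{ for all }i\quad\Longrightarrow\quad[W(g_1,g_2,\dots)]=[W(h_1,h_2,\dots)].
\end{equation}

Braids act $\M$-linearly on the left of $H_x$ and on the right of $H_y$:
\begin{equation}\label{eq:action}
\beta(\iota\otimes r)=\beta(\iota)\otimes\beta r,\qquad (r\otimes\iota)\beta=r\beta\otimes\beta^{-1}(\iota).
\end{equation}
The first action is the {\it augmented representation} $\tau^+:\B_n\to GL_n(\M)$. Thus for $v\in H_x$ the expression $\beta v\beta^{-1}$ means $\tau^+(\beta)v\,\tau(\beta)^{-1}$.

\subsection{Adding strands}

A sequence $\tau=\tau_n:\B_{1,n}\to\M_n$ is {\it nested} if every element of $\ints\B_{1,n}$ killed by $\tau_n$ is also killed by $\tau_{n+1}$. This holds, for instance, when $\M_n\subset\M_{n+1}$ and $\tau_{n+1}$ extends $\tau_n$. For $g\in\F_n$ write $g-1=\sum(x_i-1)a_i$ with $a_i\in\ints\F_n$. Then $[g]=\sum e_i\tau(a_i)$ on any number $m\ge n$ of strands. So in a nested sequence an equality $[g]=[h]$, or the vanishing of a coordinate of $[g]$, persists when strands are added.

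\section{The intersection pairing}
\label{sec:pairing}

From now on $\tau$ is a nested sequence with the following properties.
\begin{itemize}
\item[(H1)] Every $\tau_n^+$ is faithful.
\item[(H2)] For some $k$, the kernel of $\tau_k$ contains a non-trivial braid of $\B_k$.
\item[(H3)] Each $\M_n$ has an anti-involution $*$ with $\tau(G)^*=\tau(G^{-1})$ for $G\in\B_{1,n}$.
\item[(H4)] The elements $\tau(x_i)-1$ are non-zero-divisors.
\end{itemize}
These are compared with the wording of \cite{BM} in Section \ref{sec:comments}.

\begin{theorem}\label{thm:main}
There is a generically non-degenerate pairing $\langle\ ,\ \rangle:H_y\times H_x\to\M$ with the following properties, for $u\in H_y$, $v\in H_x$, $r,s\in\M$, $\beta\in\B_n$ and $g\in\F_n$.
\begin{enumerate}
\item[{\rm(a)}] It is bilinear, with $\langle ru,vs\rangle=r\langle u,v\rangle s$, and $\langle\beta u\beta^{-1},\beta v\beta^{-1}\rangle=\beta\langle u,v\rangle\beta^{-1}$.
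\item[{\rm(b)}] $\langle u\beta,v\rangle=\langle u,\beta v\rangle$.
\item[{\rm(c)}] $[\beta(g)]_x=\beta[g]_x\beta^{-1}$ and $[\beta(g)]_y=\beta[g]_y\beta^{-1}$.
\item[{\rm(d)}] There are mutually inverse additive maps $\star$ between $H_x$ and $H_y$ which preserve simple classes and satisfy
$$(\beta vr)^\star=r^*v^\star\beta^{-1},\qquad(ru\beta)^\star=\beta^{-1}u^\star r^*,\qquad[g]_x^\star=[g^{-1}]_y.$$
\item[{\rm(e)}] If $g$ is simple then $\langle[g]^\star,[g]\rangle=\tau(g)-1$.
\item[{\rm(f)}] The pairing is effective: simple loops $\gamma$ at $x$ and $\delta$ at $y$ can be made disjoint by homotopies fixing their basepoints if and only if $\langle[\delta]_y,[\gamma]_x\rangle=0$.
\end{enumerate}
\end{theorem}

\noindent{\bf Construction of the pairing:} Extend bilinearly the rule of \cite{BM},
\begin{equation}\label{eq:gram}
\langle f_i,e_i\rangle=\tau(p_i-p_{i-1})=\tau(p_{i-1})(\tau(x_i)-1),\qquad\langle f_i,e_j\rangle=0\ \ (i\ne j).
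\end{equation}
By (H4) the pairing has no kernel on either side, and it is perfect over any extension ring in which the $\tau(x_i)-1$ are units. This is generic non-degeneracy.

For transverse loops $\gamma$ at $x$ and $\delta$ at $y$, the homotopy intersection form is
$$\lambda(\delta,\gamma)=\sum_{c\in\gamma\cap\delta}\epsilon_c\,g_c\ \in\ \ints\F_n.$$
Here $g_c$ follows $\gamma$ as far as the crossing $c$ and then follows $\delta$ to its end. The sign $\epsilon_c$ is $+1$ if this path turns right at $c$, and $-1$ otherwise. Each coefficient of $\lambda$ is the algebraic intersection number of a lift of $\gamma$ with a lift of $\delta$ in the universal cover. These lifts end on the boundary and share no endpoint, so $\lambda$ depends only on the homotopy classes. Sorting the crossings of a product according to the factor on which they lie gives
$$\lambda(h,gg')=\lambda(h,g)g'+\lambda(h,g'),\qquad\lambda(hh',g)=\lambda(h,g)+h\lambda(h',g).$$
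The loop $y_i$ misses $x_j$ for $j\ne i$. It crosses $x_i$ once on the left of $q_i$, contributing $p_i$, and once on the right, contributing $-p_{i-1}$. Therefore
\begin{equation}\label{eq:geom}
\langle[h]_y,[g]_x\rangle=\tau(\lambda(h,g)),
\end{equation}
since the two sides agree on generators and, by (\ref{eq:leibniz}), obey the same product rules.

\bigskip\noindent{\bf Proof of (a), (b) and (c):} Part (c) is immediate from (\ref{eq:action}). A braid homeomorphism preserves crossings and their signs, so $\lambda(\beta(h),\beta(g))=\beta\lambda(h,g)\beta^{-1}$. With (c) and (\ref{eq:geom}) this gives (a) for classes of loops, and hence for all classes by bilinearity. Applying (a) to $\beta^{-1}$ gives (b):
$$\langle u\beta,v\rangle=\beta\langle\beta^{-1}u\beta,\ \beta^{-1}(\beta v)\beta\rangle\beta^{-1}=\langle u,\beta v\rangle.$$

\noindent{\bf Proof of (d):} Let $\iota\mapsto\bar\iota$ be the linear extension of $g\mapsto g^{-1}$. Put $(\iota\otimes r)^\star=r^*\otimes\bar\iota$ and $(r\otimes\iota)^\star=\bar\iota\otimes r^*$. These maps are well defined by (H3), and the three formulas follow on substituting the definitions. The third shows that simple classes correspond.

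\bigskip\noindent{\bf Proof of (e):} For $g=x_1$ this is (\ref{eq:gram}), because $e_1^\star=f_1$. Every simple element is some $\beta(x_1)$, so (a), (c) and (d) give the general case.

\bigskip\noindent{\bf Proof of (f):} The last coordinate of $v=e_1c_1+\dots+e_nc_n$ can be read from either side of the pairing:
\begin{equation}\label{eq:last}
\langle f_n,v\rangle=0\quad\Longleftrightarrow\quad c_n=0\quad\Longleftrightarrow\quad\langle v^\star,e_n\rangle=0.
\end{equation}
The first equivalence follows from (\ref{eq:gram}) and (H4). For $i<n$ the element $x_i^{-1}$ is a word in $y_1,\dots,y_{n-1}$, so $\langle e_i^\star,e_n\rangle=0$. Thus $\langle v^\star,e_n\rangle=c_n^*(\tau(x_n)-1)$ by (e), and the second equivalence follows.

The group theory which we need is contained in the next lemma.

\begin{lemma}\label{lem:free}
Let $\phi$ be an automorphism of a free group $A*C$ which maps $A$ onto itself and fixes $C$ pointwise, and let $a\in A$. If $\phi$ fixes an element of $\langle a\rangle*C$ which is not in $C$, then $\phi(a)=a$.
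\end{lemma}

\pf The normal form of that element in $A*C$ has a syllable $a^j$ with $j\ne0$. Since $\phi$ acts on normal forms syllable by syllable, $\phi(a)^j=a^j$. Roots in a free group are unique. \endpf

\begin{lemma}\label{lem:omega}
For each $n$ there are $m>n$ and a braid $\omega$ in the generators $\sigma_n,\dots,\sigma_{m-1}$ such that $\tau_m(\omega)=1$ and $\omega(x_n)\ne x_n$. If $g\in\F_n$ and the $e_n$-coordinate of $[g]$ is zero, then $[\omega(g)]=[g]$ on $m$ strands.
\end{lemma}

\pf The braid in (H2) moves some $x_i$. After conjugating it in $\B_k$ we may assume that it moves $x_1$. Let $m=n+k-1$, and let $\omega$ be its conjugate by $(\sigma_1\cdots\sigma_{m-1})^{n-1}$. This conjugation raises the indices of the generators of $\B_{1,k}$ by $n-1$, which gives the first assertion.

As $\tau(\omega)=1$, part (c) reads $[\omega(g)]=\omega[g]$. In particular $\omega$ fixes $e_1,\dots,e_{n-1}$, and so it fixes every class in their span. \endpf

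\begin{lemma}\label{lem:rigid}
For every $n$, two simple elements of $\F_n$ with the same class in $H_x$ are equal.
\end{lemma}

\pf By transitivity and (c), we may take the two elements to be $x_n$ and $\beta(x_n)$, with $\beta\in\B_n$. Take $m$ and $\omega$ from Lemma \ref{lem:omega}. We claim that
\begin{equation}\label{eq:commute}
[\beta\omega(x_i)]=[\omega\beta(x_i)]\qquad(1\le i\le m).
\end{equation}

Suppose $i<n$. On $n$ strands we have
$$\langle[\beta(x_i)]^\star,e_n\rangle=\langle[\beta(x_i)]^\star,[\beta(x_n)]\rangle=\beta\langle e_i^\star,e_n\rangle\beta^{-1}=0.$$
By (\ref{eq:last}) and Lemma \ref{lem:omega}, $[\omega\beta(x_i)]=[\beta(x_i)]$. This is (\ref{eq:commute}), since $\omega(x_i)=x_i$.

Suppose $i\ge n$. Then $\omega(x_i)$ is a word in $x_n,\dots,x_m$, and $[\beta(x_j)]=[x_j]$ for each of these letters. Using (\ref{eq:subst}) for the first equality,
$$[\beta\omega(x_i)]=[\omega(x_i)]=\omega[x_i]=\omega[\beta(x_i)]=[\omega\beta(x_i)].$$

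This proves the claim. Now $\alpha e_i=[\alpha(x_i)]\tau(\alpha)$ for every braid $\alpha$, and $\tau(\beta\omega)=\tau(\omega\beta)$. So (\ref{eq:commute}) says that $\tau^+(\beta\omega)=\tau^+(\omega\beta)$, and (H1) gives $\beta\omega=\omega\beta$.

Let $C$ be the subgroup generated by $x_{n+1},\dots,x_m$, and let $z=x_{n+1}\cdots x_m$. Since $\beta$ fixes $z$, it fixes $\omega(z)\in\langle x_n\rangle*C$. Since $\omega$ fixes $x_nz$, we have $\omega(x_n)=x_n\cdot z\,\omega(z)^{-1}$. If $\omega(z)$ were in $C$, then $\omega(x_n)$ would be $x_nc$ with $1\ne c\in C$. That is a cyclically reduced word of length at least two, whereas $\omega(x_n)$ is conjugate to a generator. So $\omega(z)\notin C$, and Lemma \ref{lem:free}, applied to $\beta$ on $\F_n*C$, gives $\beta(x_n)=x_n$. \endpf

\begin{lemma}\label{lem:omit}
If $g\in\F_n$ is simple and the $e_n$-coordinate of $[g]$ is zero, then $g\in\F_{n-1}$. Moreover $g=P(x_{n-1})$ for some $P\in\B_{n-1}$.
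\end{lemma}

\pf By Lemma \ref{lem:omega}, the simple elements $g$ and $\omega(g)$ of $\F_m$ have the same class. By Lemma \ref{lem:rigid}, with $m$ in place of $n$, they are equal. Apply Lemma \ref{lem:free} to $\omega$, with $A$ generated by $x_n,\dots,x_m$ and $C=\F_{n-1}$. As $\omega$ fixes $g$ and moves $x_n$, we get $g\in\F_{n-1}$.

A simple loop which represents $g$ therefore encloses a puncture other than $q_n$. When $q_n$ is filled in it becomes a simple loop in $D_{n-1}$, and it represents the same word. Transitivity in $D_{n-1}$ supplies $P$. \endpf

We can now prove (f). If the loops can be made disjoint, the pairing vanishes by (\ref{eq:geom}). Conversely, suppose that it vanishes. After applying a braid homeomorphism to both loops, we may assume that $\delta$ is homotopic to $y_n$. By (\ref{eq:last}) and Lemma \ref{lem:omit}, $\gamma$ is homotopic to a product of the loops $x_1^{\pm1},\dots,x_{n-1}^{\pm1}$. All of these miss $y_n$. Theorem \ref{thm:main} is proved. \endpf

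\section{Recognizing reducing moves}
\label{sec:reduce}

In this section and the next two, $n\ge2$ and $\sigma=\sigma_{n-1}$. For simple $g,h\in\F_n$ write $g\perp h$ if $\langle[g]^\star,[h]\rangle=0$. This relation on ordered pairs is invariant under $\B_n$.

\begin{theorem}\label{thm:reduce}
A braid $\beta\in\B_n$ has a positively reducible conjugate exactly when $\langle v^\star,\beta v\beta^{-1}\rangle=0$ for some simple class $v\in H_x$. It has a negatively reducible conjugate exactly when $\langle\beta v^\star\beta^{-1},v\rangle=0$ for some simple class $v\in H_x$.
\end{theorem}

Both this theorem and the next come from one lemma.

\begin{lemma}\label{lem:pairs}
The pairs $(g,h)$ with $g\perp h$ form a single $\B_n$-orbit, that of $(x_{n-1},x_n)$.
\end{lemma}

\pf Given such a pair, move $g$ to the simple element $y_n^{-1}$. Then $[g]^\star=f_n$, so $h=P(x_{n-1})$ with $P\in\B_{n-1}$, by (\ref{eq:last}) and Lemma \ref{lem:omit}. As $P$ fixes $y_n=p_{n-1}p_n^{-1}$, the pair lies in the orbit of $(y_n^{-1},x_{n-1})$. So there is at most one orbit, and $x_{n-1}\perp x_n$ by (\ref{eq:last}). \endpf

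\noindent{\bf Proof of Theorem \ref{thm:reduce}:} The first equation says that $g\perp\beta(g)$, where $v=[g]$. By the lemma, such a $g$ exists if and only if some conjugate $\beta'$ of $\beta$ sends $x_{n-1}$ to $x_n$. This means that $\beta'\sigma^{-1}$ fixes $x_n$, that is, $\beta'\in\B_{n-1}\sigma$.

The second equation says that $h\perp\beta^{-1}(h)$, where $h=\beta(g)$. So the negative case is the positive case for $\beta^{-1}$. \endpf

\section{Recognizing exchange moves}
\label{sec:exchange}

\begin{theorem}\label{thm:exchange}
A braid $\beta\in\B_n$ admits an exchange move exactly when some simple classes $v,w\in H_x$ satisfy $\langle v^\star,w\rangle=\langle v^\star,\beta w\beta^{-1}\rangle=0$.
\end{theorem}

\pf The equations say that $g\perp h$ and $g\perp\beta(h)$, where $v=[g]$ and $w=[h]$. By Lemma \ref{lem:pairs}, such $g,h$ exist if and only if $x_{n-1}\perp\beta'(x_n)$ for some conjugate $\beta'$ of $\beta$. By the same lemma, this holds if and only if $\beta'(x_n)=\alpha(x_n)$ for some braid $\alpha$ which fixes $x_{n-1}$. The stabilizers of $x_{n-1}$ and $x_n$ are $\sigma^{-1}\B_{n-1}\sigma$ and $\B_{n-1}$. So the condition is that $\beta'=\sigma^{-1}P\sigma Q$ with $P,Q\in\B_{n-1}$, and this braid is conjugate to $P\sigma Q\sigma^{-1}$. \endpf

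\section{Zero matrix entries}
\label{sec:entries}

Let $(r_{ij})$ be the matrix $\tau^+(\beta)$, so that $\beta e_j=\sum_ie_ir_{ij}$.

\begin{corollary}
We have $r_{n,n}=0$ exactly when $\beta\in\B_{n-1}\sigma^{-1}\B_{n-1}$, and $r_{n,n-1}=0$ exactly when $\beta\in\B_{n-1}\sigma^{-1}\B_{n-1}\sigma$.
\end{corollary}

\pf The $e_n$-coordinate of $[\beta(x_j)]$ is $r_{n,j}\tau(\beta)^{-1}$. By Lemma \ref{lem:omit} and its obvious converse, it vanishes if and only if $\beta(x_j)=P(x_{n-1})=P\sigma^{-1}(x_n)$ for some $P\in\B_{n-1}$. For $j=n$ this says that $\beta\in P\sigma^{-1}\B_{n-1}$. For $j=n-1$ it says the same of $\beta\sigma^{-1}$. \endpf

\section{Comments on the hypotheses}
\label{sec:comments}

\begin{enumerate}
\item A comment on what was used: In \cite{BM} it is also assumed that the $\tau(x_i)-1$ generate a proper ideal of $\tau(\ints\F_n)$. We did not need this. On the other hand, our proof of (f) uses their hypothesis (H3), through (\ref{eq:last}), while they need it only for the statements involving $\star$.

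\item A comment on nesting: The term is left undefined in \cite{BM}, where it serves to carry equations over to a larger number of strands. Our definition makes that use explicit. It includes their principal example $\tau_n=q^{\deg}\rho_n$, in which $\rho_n$ is the unreduced Magnus representation of $\B_{1,n}$ and $\deg$ is the exponent sum in the $x_i$. Indeed $\tau_{n+1}$ restricts to $\tau_n\oplus q^{\deg}$ on $\B_{1,n}$. The Magnus matrices fix a common non-zero covector, so whatever is killed by $\tau_n$ is killed by $q^{\deg}$ too.

\item A comment on (H2): The hypothesis is worded in \cite{BM} for the kernel of $\tau$ on $\B_{1,k}$. However, their proof takes the kernel element in $\B_k$, and the lemma which they quote from \cite{BLM} also concerns $\B_k$. This reading is necessary, because (f) is false under the looser one.

To see this, let $\M_n$ be the group ring of $\B_n$ over $\ints[t^{\pm1}]$, with $\tau(x_i)=t$ and $\tau(\beta)=\beta$. Then $\tau$ kills $x_1x_2^{-1}$. The matrix $\tau^+(\beta)$ is the Burau matrix of $\beta$ multiplied by the scalar $\beta$, so (H1) holds. So do (H3), (H4) and the proper ideal condition. For $n\ge5$ there is a braid $\beta\ne1$ with trivial Burau matrix \cite{Big1}, and then $[\beta(x_j)]=e_j$ for all $j$.

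If (f) held, we would have $\lambda(y_i,\beta(x_j))=0$ for $i\ne j$. Writing $\beta(x_j)-1=\sum(x_i-1)a_i$, we have $\lambda(y_i,\beta(x_j))=p_{i-1}(x_i-1)a_i$, and so $\beta(x_j)-1=(x_j-1)a_j$. Projecting to the cosets $\langle x_j\rangle g$ shows that $\beta(x_j)$ is a power of $x_j$, and hence equal to $x_j$. This holds for all $j$, contradicting $\beta\ne1$.
\end{enumerate}

\end{document}
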